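\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bd}{\partial}

\begin{document}

\title[The sharp range of the equivariant $\Pi$-$\Pi$ theorem]
{The sharp range of the equivariant $\Pi$-$\Pi$ theorem for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how far the gap and ideal hypotheses in the $\Pi$-$\Pi$ theorem of Costenoble and Waner can be relaxed. For a stratum of a compact Lie group action, let $d$ be the dimension of its orbit space, $c$ the codimension of its singular set, and $q$ the stable range of its normal bundle. When the fixed sets of the target are $r$-connected relative to their boundaries, we show that
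(1) the $\Pi$-$\Pi$ theorem holds, under mild standing assumptions, if $d\le 2c+r-1$ and $d\le 2q+r$ on every stratum,
(2) it can fail when $d=2c+r$, and
(3) it can fail when $d=2q+r+1$.
The proof subtracts handles above the middle dimension, and destabilizes the bundle data only after the homotopy problem has been solved.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Equivariant versions of Wall's $\pi$-$\pi$ theorem \cite{Wall} go back to the work of Petrie, Dovermann, and Rothenberg \cite{Petrie,DP,DR}. L\"uck and Madsen \cite{LM} developed equivariant surgery for finite groups using unstable bundle data. Costenoble and Waner \cite{CW} gave a $\Pi$-$\Pi$ theorem for compact Lie groups, arbitrary fundamental groups, and stable bundle data. All of this work assumes a gap hypothesis. In addition, \cite{CW} assumes that the tangent representation is \emph{ideal}, which says roughly that each isotypic summand normal to a fixed set is as large as the fixed set itself.

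Some gap is known to be needed, by examples of Rothenberg and Weinberger (see \cite[Ch.~I]{DSbook}). For finite groups, singular sets of exactly half the dimension were studied by Dovermann and Schultz \cite{DS} and by Bak and Morimoto \cite{BM}. Beyond that point one usually turns to isovariant surgery \cite{BQ}. The recent theorem of Kirstein and Kremer \cite{KK}, which produces isovariant structures on semifree Poincar\'e spaces, again assumes a gap.

One would like to dispense with both hypotheses. This is impossible, and our purpose is to locate the point at which each becomes necessary. A stratum has three numerical invariants, defined in Section~\ref{sec:strata}: the dimension $d$ of its orbit space, the codimension $c$ of its singular set, and the stable range $q$ of its normal bundle. Suppose that the fixed sets of the target satisfy the $\Pi$-$\Pi$ condition and are $r$-connected relative to their boundaries. The $\Pi$-$\Pi$ condition alone gives $r=1$. We prove three things.
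\begin{enumerate}
\item The $\Pi$-$\Pi$ theorem holds if every stratum has $d\ge6$, $c\ge3$, $q\ge2$, and
\[
 d\le 2c+r-1,\qquad d\le 2q+r
\]
(Theorem~\ref{thm:main}). For $r=1$ the lower bounds on $c$ and $q$ are automatic.
\item For every $r$, it can fail when $d=2c+r$, and the target then need not have the homotopy type of a $G$-manifold at all (Theorem~\ref{thm:gap}).
\item For every $r$, it can fail when $d=2q+r+1$, even if the target is a $G$-manifold (Theorem~\ref{thm:bundle}).
\end{enumerate}

For $r=1$, this replaces the ideal condition $d\le q$ by $d\le 2q+1$. It also weakens the gap hypothesis for groups of positive dimension. For a semifree action of $S^1$ or $S^3$ on an $n$-manifold with $k$-dimensional fixed set, \cite{CW} requires $n\ge2k+1$ or $n\ge2k+3$, respectively, where we require $n\ge2k-1$ or $n\ge2k-3$. For $r\ge2$ the theorem applies to singular sets above the middle dimension, and this appears to be new even for finite groups and unstable bundle data.

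We assume that normal maps are \emph{admissible} (Definition~\ref{def:admissible}). This excludes some degenerate behavior, and is necessary up to normal cobordism. It is not listed among the hypotheses of \cite{CW}, but Example~\ref{ex:admissible} shows that the theorem stated there also needs an assumption of this kind.

Surgery on spheres is obstructed above dimension $c-1$ by the singular set, and above dimension $q-1$ by the bundle data. Handle subtraction meets neither difficulty so early. The Blakers--Massey theorem moves the relevant discs off the singular set, and Hudson's theorem \cite{HudsonBook} embeds them. We repair the bundle data afterwards, by a normal bordism argument in the spirit of Koschorke \cite{Kos}. We do not treat codimensions one and two, nor the obstructions that arise when the $\Pi$-$\Pi$ condition fails.

\section{Normal Maps and Their Strata}\label{sec:strata}

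Throughout, $G$ is a compact Lie group with Lie algebra $\g$, subgroups are closed, manifolds are smooth, and corners are rounded without comment. We write $|-|$ for dimension, $WH$ for $N_GH/H$, and $V_H$ for the orthogonal complement of $V^H$ in $V$. Compact $G$-manifolds are finite $G$-CW complexes by \cite{Illman}.

\begin{definition}
Let $M$ be a compact $G$-manifold and $(X,\bd X)$ a finite $G$-CW pair. A \emph{normal map} consists of a $G$-map $f\colon(M,\bd M)\to(X,\bd X)$, $G$-vector bundles $\xi$ and $\upsilon$ over $X$, and an isomorphism
\[
 t\colon TM\oplus f^*\xi\to f^*\upsilon .
\]
A \emph{normal cobordism} is a $G$-cobordism of manifolds with boundary carrying the same kind of data, whose side maps to $\bd X$. We allow a representation to be added to both $\xi$ and $\upsilon$. We write $\tau_x=\upsilon_x-\xi_x$.
\end{definition}

When $\upsilon$ is a product bundle these are the normal maps of \cite{CW}. When $\xi=X\times\R^k$ the bundle data are unstable, as in \cite{LM}.

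\begin{definition}
A \emph{stratum} of $f$ is a pair $\alpha=(H,X_\alpha)$, where $X_\alpha$ is a component of $X^H$ containing the image of a point with isotropy group exactly $H$. Put
\[
 M_\alpha=(f^H)^{-1}X_\alpha,\qquad \bd X_\alpha=X_\alpha\cap\bd X,
\]
and let $M_\alpha^\circ\subset M_\alpha$ be the set of points with isotropy group $H$. Let $G_\alpha\le N_GH$ be the stabilizer of $X_\alpha$, and let $W_\alpha=G_\alpha/H$. The slice representation at every point of $M_\alpha^\circ$ is $V_\alpha=\tau_x-\g/\mathfrak h$, where $x\in X_\alpha$. For a second stratum $\beta=(K,X_\beta)$, write $\beta<\alpha$ if $K\supsetneq H$ and $X_\beta\subset X_\alpha$. We define
\[
 d_\alpha=|V_\alpha^H|,\qquad
 c_{\alpha\beta}=|V_\beta^H|-|V_\beta^K|,\qquad
 c_\alpha=\min_{\beta<\alpha}c_{\alpha\beta},
\]
and
\[
 q_\alpha=\min_A\bigl(\delta_A(n_A+1)-1\bigr).
\]
Here $A$ runs over the nontrivial irreducible representations of $H$ that occur in both $\tau_x$ and $\xi_x\oplus\g/\mathfrak h$, the number $n_A$ is the multiplicity of $A$ in $V_\alpha$, and $\delta_A=|\operatorname{End}_H(A)|$. An empty minimum is $\infty$.
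\end{definition}

There are finitely many conjugacy classes of strata, and $d_\alpha=|M^\circ_\alpha/W_\alpha|$. Near a point of $M_\alpha$ with isotropy group $K$, the manifold $M$ has the form $G\times_KV_\beta$. There $M^H$ is a vector bundle over $(G/K)^H$ with fiber $V_\beta^H$, and the points of orbit type $(K)$ form the subbundle with fiber $V_\beta^K$. So $M_\alpha-M_\alpha^\circ$ is a finite union of submanifolds of codimensions
\[
 c_{\alpha\beta}=d_\alpha-d_\beta+|N_KH/H| .
\]

The gap hypothesis of \cite{CW} requires that either $c_{\alpha\beta}=0$ or $d_\alpha\ge2(d_\beta+|WK|)$, and the latter implies $d_\alpha\le2c_{\alpha\beta}$. The ideal hypothesis, in the form in which it is applied in \cite[\S5]{CW}, implies $d_\alpha\le q_\alpha$. For unstable bundle data and $G$ finite or abelian, $q_\alpha=\infty$.

\begin{definition}
A normal map has \emph{degree one} if each $(X_\alpha,\bd X_\alpha)$ is a nonequivariant Poincar\'e pair, with the orientation system of $\upsilon^H-\xi^H$ and with fundamental class $f_*[M_\alpha,\bd M_\alpha]$. As usual, $M_\alpha$ has the twisted orientation given by $t$.
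\end{definition}

Degree one normal maps to the $G$-Poincar\'e duality pairs of \cite{CW} have this property, by \cite[\S2]{CW}. We need no other form of equivariant duality.

Over $X^H$, let $\xi^{(H)}$ and $\upsilon^{(H)}$ be the sums of the isotypic subbundles of $\xi$ and $\upsilon$ belonging to those nontrivial irreducible representations that do \emph{not} occur in $\tau_x$. Over $M^H$, the map $t$ restricts to an isomorphism $f^*\xi^{(H)}\to f^*\upsilon^{(H)}$.

\begin{definition}\label{def:admissible}
A normal map is \emph{admissible} if
\begin{enumerate}
\item $c_\alpha>0$ for every stratum;
\item every point of $X$ with isotropy group $H$ lies in $X_\alpha$ for some stratum $\alpha=(H,X_\alpha)$; and
\item for each $H$, the isomorphism $f^*\xi^{(H)}\to f^*\upsilon^{(H)}$ is pulled back from an isomorphism $\theta^H\colon\xi^{(H)}\to\upsilon^{(H)}$ over $X^H$, and the $\theta^H$ are compatible with conjugation and with restriction to subgroups.
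\end{enumerate}
\end{definition}

The first two conditions say that the isotropy of $M$ matches that of $X$. In (3), note that $\xi^{(H)}\subset\xi^{(K)}$ over $X^K$ when $H\le K$, because (2) makes each $\tau_x$ an actual representation. Condition (3) is vacuous for unstable bundle data.

All three conditions hold when $f$ is the identity map of a $G$-manifold, whatever the bundle data. So a normal map that is cobordant to a $G$-homotopy equivalence is cobordant to an admissible map, once $X$ is replaced by an equivalent complex.

We end this section with two lemmas needed for induction over strata.

\begin{lemma}\label{lem:whitehead}
Let $g\colon Y\to Z$ be a $G$-map of $G$-CW complexes. Suppose that $(g^H)^{-1}Z_0\to Z_0$ is a weak equivalence whenever $Z_0$ is a component of $Z^H$ that contains a point with isotropy group $H$, or the image of such a point. Then $g$ is a $G$-homotopy equivalence.
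\end{lemma}

\begin{proof}
Construct $h\colon Z\to Y$ and a homotopy $gh\simeq1$ by induction over the cells of $Z$. Then lift the homotopy $ghg\simeq g$ to a homotopy $hg\simeq1$ by induction over the cells of $Y$. Each lifting problem takes place over one of the components in the statement.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $\alpha$ be a stratum and $r\ge1$. Suppose that, for every $\beta<\alpha$, we have $c_\beta\ge3$ and the inclusion $\bd M_\beta\to M_\beta$ is $r$-connected and an isomorphism on fundamental groups. Then, for all local coefficients,
\[
 H_i(M_\alpha,M_\alpha^\circ\cup\bd M_\alpha)=0\quad\text{for }i\le c_\alpha+r.
\]
\end{lemma}

\begin{proof}
By induction the conclusion holds for each $\beta<\alpha$. Excision then gives $H_i(M_\beta^\circ,\bd M_\beta^\circ)\cong H_i(M_\beta,\bd M_\beta)=0$ for $i\le r$. Since $c_\beta\ge3$, removing the singular set changes neither $\pi_0$ nor $\pi_1$. So $(M^\circ_\beta,\bd M^\circ_\beta)$ is $r$-connected by the Hurewicz theorem, and hence so is its quotient by $W_\beta$.

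Now pass from $M_\alpha^\circ$ to $M_\alpha$ by adding one orbit type $(K)$ at a time, in order of increasing isotropy. Each step enlarges an open set $U$ to an open set $U'$ by adding a closed neat submanifold of $U'$. A component $Z$ of this submanifold has codimension $c'\ge c_\alpha$. It is a fiber bundle over some $M_\beta^\circ/W_\beta$ with $\beta<\alpha$, whose fiber is a union of components of $(G/K)^H$. Thus $(Z,\bd Z)$ is $r$-connected. By the Thom isomorphism, $H_i(U',U\cup\bd U')$ is a sum of groups $H_{i-c'}(Z,\bd Z)$, and these vanish for $i\le c_\alpha+r$.
\end{proof}

\section{The Surgery Kernel}

In this section and the next two we work on a single stratum. We drop the subscript $\alpha$ and record what we shall know about it.

\begin{condition}\label{cond}
Let $W$ be a compact Lie group of dimension $w$, and let $d\ge6$, $c\ge3$, and $r\ge1$. Let $M=C\cup N$ be a compact $W$-manifold of dimension $d+w$, split along $\tilde L=C\cap N$, with $W$ acting freely on $C$. Write $\bd_1N=N\cap\bd M$. Let $f\colon(M,\bd M)\to(X,\bd X)$ be a $W$-map, with a stable isomorphism $TM\cong f^*\eta$ for a virtual $W$-bundle $\eta$. Nonequivariantly, $f$ is to be a degree one normal map to a Poincar\'e pair. We assume that
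\begin{enumerate}
\item $X$ is connected, and $\bd X\to X$ is $r$-connected and an isomorphism on $\pi_1$;
\item up to $W$-homotopy equivalence, $X$ and $\bd X$ are obtained from $N$ and $\bd_1N$ by attaching finitely many free cells;
\item $(N,\tilde L)$ and $(\bd_1N,\bd\tilde L)$ are $(c-1)$-connected; and
\item $H_i(N,\tilde L\cup\bd_1N)=0$ for $i\le c+r-1$, for all local coefficients pulled back from $X$.
\end{enumerate}
\end{condition}

Write $Y_h=EW\times_WY$, and identify $Y_h$ with $Y/W$ when $Y$ is free. Put
\[
 B=X_h,\qquad \bd B=(\bd X)_h,\qquad L=\tilde L/W,\qquad R=\Z[\pi_1B].
\]
Let $\zeta=(\eta-\mathfrak w)_h$, where $\mathfrak w$ is the adjoint representation. Properties (1), (3), and (4) pass to the Borel constructions, and by (2) the spaces $B$ and $\bd B$ have finite skeleta up to homotopy. Homology has coefficients in $R$ unless others are shown, and unions over $B$ are homotopy pushouts.

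\begin{definition}
A \emph{filling} is a compact $d$-manifold $Q$ with $\bd Q=L\cup\bd_1Q$, together with a map $(Q,\bd_1Q)\to(B,\bd B)$ and a stable isomorphism of $TQ$ with the pullback of $\zeta$, both extending those given on $L$. Cobordisms of fillings are products along $L$, and the rest of their sides map to $\bd B$. We consider only fillings cobordant to $Q_0=C/W$. Put
\[
 \hat Q=Q\cup_LN_h,\qquad \bd\hat Q=\bd_1Q\cup_{\bd L}(\bd_1N)_h,\qquad
 P=\hat Q\cup_{\bd\hat Q}\bd B,\qquad P'=Q\cup_{\bd_1Q}\bd B.
\]
The \emph{kernels} of $Q$ are
\[
 K_i(Q)=H_{i+1}(B,\hat Q),\quad K_i(\bd Q)=H_{i+1}(\bd B,\bd\hat Q),\quad K_i(Q,\bd Q)=H_{i+1}(B,P),
\]
and similarly in cohomology. We call $Q$ \emph{prepared} if $Q$ and $\bd_1Q$ are connected and their fundamental groups map isomorphically to $\pi_1B$. We call $Q$ \emph{exact} if $\hat Q\to B$ and $\bd\hat Q\to\bd B$ are homotopy equivalences.
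\end{definition}

The kernels form a long exact sequence. By (2), each is the homology of a finite complex of free $R$-modules. If $Q$ is prepared, then (3) shows that $\hat Q$, $\bd\hat Q$, $P$, and $P'$ all have fundamental group $\pi_1B$. In that case (4) and excision show that
\begin{equation}\label{eq:PP}
 (P,P')\text{ is $(c+r-1)$-connected.}
\end{equation}

Pulling back $EW\times X\to B$ to a filling $Q$ gives a free $W$-manifold $\tilde Q$. We obtain a $W$-map $M(Q)=\tilde Q\cup N\to X$, whose Borel construction is $\hat Q\to B$. It is normally cobordant to $f$, so has degree one. The next lemma is the part of duality that we need; compare \cite{Petrie} and \cite[\S7]{CW}.

\begin{lemma}\label{lem:duality}
If $K_i(Q)=0$ for $i<s$, then $K^i(Q,\bd Q;\Lambda)=0$ for all $i>d-s$ and all $R$-modules $\Lambda$. The same holds with the roles of $Q$ and $(Q,\bd Q)$ exchanged.
\end{lemma}

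\begin{proof}
Let $b$ be the largest integer such that $K^b(Q,\bd Q;\Lambda)\ne0$ for some $\Lambda$. Then $K^b(Q,\bd Q;-)$ is right exact. Let $\Lambda'$ be $\Lambda$ twisted by the orientation character of $\mathfrak w$. The Serre spectral sequence of $EW\times X\to B$, with
\[
 E_2^{i,l}=K^i(Q,\bd Q;H^l(W;\Lambda')),
\]
converges to the ordinary cohomology kernel of the map of pairs $(M(Q),\bd M(Q))\to(X,\bd X)$. Integration over the fiber maps $H^w(W;\Lambda')$ onto $\Lambda$, so $E_2^{b,w}\ne0$. This term is at the corner of the spectral sequence and survives. Thus the ordinary cohomology kernel is nonzero in degree $b+w$.

By duality for the kernels of a degree one map \cite[Lemma 2.2]{Wall}, the ordinary homology kernel of $M(Q)\to X$, with suitable local coefficients, is nonzero in degree $d-b$. The homology spectral sequence shows that this kernel vanishes below degree $s$. Hence $b\le d-s$. The second statement has the same proof.
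\end{proof}

In particular, a prepared filling with $K_*(Q,\bd Q)=0$ has all of its kernels zero, and so is exact.

\section{Handle Subtraction}

We use the following case of Hudson's theorem on embeddings with free boundary.

\begin{theorem}[Hudson]\label{thm:hudson}
Let $Y$ be a $d$-manifold and let $j\le d-3$. If $(Y,\bd Y)$ is $(2j-d+1)$-connected, then every map $(D^j,S^{j-1})\to(Y,\bd Y)$ is homotopic, as a map of pairs, to a neat embedding.
\qed
\end{theorem}

The PL statement is a case of \cite[Theorem 8.2]{HudsonBook}; see also \cite{Hudson}. No metastable restriction is needed to smooth the embedding. Indeed, a properly embedded PL disc of codimension at least three has a neighborhood $D^j\times\R^{d-j}$. This is contractible, so its induced smooth structure is isotopic to the standard one \cite{HM}.

Write $\bd D^{j+1}=D_-^j\cup D_+^j$. By a \emph{$j$-cell of $Q$} we mean a map $u\colon D^{j+1}\to B$ with $u(D_+^j)\subset\bd B$, together with a lift of $u|D^j_-$ to a map $(D_-^j,S^{j-1})\to(Q,\bd_1Q)$. A $j$-cell represents an element of $K_j(Q,\bd Q)$. The point of the next lemma is that $j$ may well exceed $c$.

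\begin{lemma}\label{lem:represent}
Let $Q$ be prepared, let $3\le s\le c$, and let $3\le j\le s+r-1$. Suppose that $K_i(Q)=0$ for $i<s-1$ and $K_i(Q,\bd Q)=0$ for $i<j$. Then $(Q,\bd_1Q)$ is $\min(r,j-1)$-connected, and every element of $K_j(Q,\bd Q)$ is represented by a $j$-cell.
\end{lemma}

\begin{proof}
The pair $(B,P)$ is $j$-connected by hypothesis, and $(P,P')$ is $j$-connected by \eqref{eq:PP}. Thus $(B,P')$ is $j$-connected, and
\[
 \pi_{j+1}(B,P')\cong H_{j+1}(B,P')\to K_j(Q,\bd Q)
\]
is onto. Also $H_i(Q,\bd_1Q)=H_i(P',\bd B)\cong H_i(B,\bd B)$ for $i<j$. So $(Q,\bd_1Q)$ is $\rho$-connected, where $\rho=\min(r,j-1)$.

Put $\kappa=\min(s-1,j-1)$. The exact sequence of kernels gives $K_i(\bd Q)=0$ for $i<\kappa$, so $\bd\hat Q\to\bd B$ is $\kappa$-connected. The map $\bd_1Q\to\bd\hat Q$ is $(c-1)$-connected, so $\bd_1Q\to\bd B$ is $\kappa$-connected too. Our bound on $j$ gives $j\le\rho+\kappa$. By the Blakers--Massey theorem,
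\[
 \pi_j(Q,\bd_1Q)\to\pi_j(P',\bd B)
\]
is onto. Therefore the boundary of any map $(D^{j+1},S^j)\to(B,P')$ can be deformed in $P'$ so that $D_-^j$ maps to $Q$, the equator to $\bd_1Q$, and $D_+^j$ to $\bd B$.
\end{proof}

\begin{lemma}\label{lem:subtract}
Under the assumptions of Lemma~\ref{lem:represent}, suppose also that $j\le d-s$, and let $x\in K_j(Q,\bd Q)$. Then $Q$ is cobordant to a prepared filling $Q'$ such that
\begin{enumerate}
\item $K_*(Q',\bd Q')$ is the homology of the complex obtained from that of $(Q,\bd Q)$ by adjoining one free generator in degree $j+1$ to kill $x$; and
\item $K_i(Q')$ injects into $K_i(Q)$ for $i\ne d-j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $x$ by a $j$-cell $u$. Adding the two upper bounds on $j$ gives $2j-d+1\le r$. Since $j\le d-3$, we also have $2j-d+1\le j-1$. So Theorem~\ref{thm:hudson} applies to $Q-L$, and we may assume that $D_-^j$ is embedded.

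Let $T=D^j\times D^{d-j}$ be a tubular neighborhood of this disc. Use $u$ to deform $Q\to B$ until $T$ maps into $\bd B$, and let $Q'$ be the closure of $Q-T$, with the restricted bundle data. Then $Q\times I$ is a cobordism from $Q$ to $Q'$, with $T\times1$ counted as part of its side.

The space $P$ for $Q'$ is $\hat Q\cup_{\bd\hat Q\cup T}\bd B$. It is obtained from the space $P$ for $Q$ by attaching $u$ as a $(j+1)$-cell, which gives (1). We recover $Q$ from $Q'$ by attaching a handle of index $d-j\ge3$, which gives (2) and shows that $\pi_1Q'\cong\pi_1Q$. Finally, $\bd_1Q'$ results from surgery on a sphere in $\bd_1Q$ of dimension at least two and codimension at least three. So $Q'$ is prepared.
\end{proof}

\begin{proposition}\label{prop:exact}
Assume Condition~\ref{cond}. If $d\le2c+r-1$, then $Q_0$ is cobordant to an exact filling.
\end{proposition}

\begin{proof}
Let $s=\min(c,\lfloor d/2\rfloor)$, so that $s\ge3$ and $d\le2s+r$. By ordinary surgery below the middle dimension \cite[Theorem 1.2]{Wall}, we first make $\bd_1Q\to\bd B$ $2$-connected and then make $Q\to B$ $s$-connected. Then $Q$ is prepared. Since $(\hat Q,Q)$ is $(c-1)$-connected, we have $K_i(Q)=0$ for $i<s$. Also $K_i(Q,\bd Q)=0$ for $i<3$.

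For $j=3,\dots,d-s-1$ in turn, the module $K_j(Q,\bd Q)$ is the lowest homology of a finite free complex, so is finitely generated. We kill its generators one at a time by Lemma~\ref{lem:subtract}. Since $d-j-1\ge s$, we still have $K_i(Q)=0$ for $i<s$.

Lemma~\ref{lem:duality} now shows that $K_*(Q,\bd Q)$ is concentrated in degree $d-s$ and $K_*(Q)$ in degree $s$, and that neither has higher cohomology with any coefficients. Both modules are therefore finitely generated and stably free \cite[Lemma 2.3]{Wall}. Taking the boundary connected sum with a trivially mapped $S^s\times D^{d-s}$ along $\bd_1Q$ adds a copy of $R$ to each, so we may assume that both are free.

\smallskip\noindent\emph{Case $d\le2s+r-1$.}
Lemma~\ref{lem:subtract} applies once more, with $j=d-s$. Apply it to the elements of a basis of $K_{d-s}(Q,\bd Q)$ in turn. At each step $K_i(Q)$ remains zero for $i<s-1$, which is all that the lemma requires. At the end $K_*(Q,\bd Q)=0$, so $Q$ is exact.

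\smallskip\noindent\emph{Case $d=2s+r$.}
Here $s\ne c$ by hypothesis, so $r=1$, $d=2s+1$, and $c\ge s+1$. We construct a Poincar\'e complement to $N$ and appeal to the classical theorem. The nonzero kernels form a split exact sequence of free modules
\[
 0\to K_{s+1}(Q,\bd Q)\to K_s(\bd Q)\to K_s(Q)\to0 .
\]
Lemma~\ref{lem:represent}, with both of its parameters $s$ and $j$ equal to our $s+1$, represents a basis of the first module by $(s+1)$-cells $u_i$. The maps $u_i|D_+^{s+1}$ represent part of a basis of $K_s(\bd Q)$. Since $c\ge s+1$, the map $\pi_{s+1}(\bd B,\bd_1Q)\to K_s(\bd Q)$ is onto, so we can represent the rest of a basis by further maps $(D^{s+1},S^s)\to(\bd B,\bd_1Q)$.

Attach all of these $(s+1)$-discs to $\bd_1Q$ to form $\bd_1Z$. Attach the discs $u_i$ to $Q\cup\bd_1Z$ to form $Z$. By construction, the maps
\[
 \bd_1Z\cup_{\bd L}(\bd_1N)_h\to\bd B\qquad\text{and}\qquad Z\cup_LN_h\to B
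\]
are isomorphisms on $\pi_1$ and on homology, hence are equivalences. Passing to principal $W$-bundles gives $\bd_1\tilde Z\cup\bd_1N\simeq\bd X$ and $\tilde Z\cup N\simeq X$.

Cap product with the image of the fundamental class of $M(Q)$ maps the cohomology sequence of $(X,\tilde Z)$ to the homology sequence of $(X,N\cup\bd X,\bd X)$. Duality for $N$ and $X$ and the five lemma give duality for $\tilde Z$, with all local coefficients pulled back from $X$. By Condition~\ref{cond}(3), every local system on $\tilde Z$ is of this form. The same argument applies to $\bd_1\tilde Z$. Thus $(\tilde Z;\tilde L,\bd_1\tilde Z)$ is a Poincar\'e triad whose fundamental class is the image of $[\tilde Q]$.

For a fibration of finitely dominated spaces, the total space is a Poincar\'e pair if and only if the base and fiber are, and the dimensions add \cite[Theorem G]{KQS}. Hence $(Z;L,\bd_1Z)$ is a finite Poincar\'e triad of dimension $d$. The transfer takes the image of $[Q]$ in $H_d(Z,\bd Z)$, with coefficients twisted by $\zeta$, to a generator of an infinite cyclic group. So this image is indivisible and of infinite order. It follows that $\zeta$ gives the orientation system of $Z$, and that $Q\to Z$ is a degree one normal map.

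This map is the identity on $L$, and $\pi_1\bd_1Z\cong\pi_1Z$. By Wall's $\pi$-$\pi$ theorem \cite[Theorem 3.3]{Wall}, in its form for homotopy equivalences and relative to $L$, it is normally cobordant to an equivalence of triads. The result is an exact filling.
\end{proof}

\section{Destabilizing the Bundle Data}

We have so far ignored the normal bundle of the stratum. It will be encoded by a lift of the filling through a bundle of Stiefel manifolds over $B$.

\begin{proposition}\label{prop:lift}
Assume Condition~\ref{cond}. Let $E\to B$ be a fiber bundle whose fiber $F$ is a $(q-1)$-connected CW complex, $q\ge2$, and let $\sigma_0\colon Q_0\to E$ be a lift of $Q_0\to B$. If $d\le2c+r-1$ and $d\le2q+r$, then $(Q_0,\sigma_0)$ is cobordant over $E$, relative to $L$, to an exact filling with a lift to $E$.
\end{proposition}

\begin{proof}
Let $Q$ be an exact filling, as in Proposition~\ref{prop:exact}. It is prepared, by Condition~\ref{cond}(3). Since $P\simeq B$, the pair $(B,P')$ is $(c+r-1)$-connected by \eqref{eq:PP}. In particular $(Q,\bd_1Q)$ is $r$-connected, so Poincar\'e duality gives
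\begin{equation}\label{eq:cd}
 H^i(Q,L;\Lambda)=0\quad\text{for all $\Lambda$ and all $i\ge2q$.}
\end{equation}

We first move our bordism class from $E$ to the pullback $E_Q$ of $E$ to $Q$. For a pair over $B$, let $T(-,-)$ be the relative Thom spectrum of $-\zeta$, normalized to rank zero, so that its homotopy groups are the normal bordism groups. Consider the square
\[
\begin{array}{ccc}
 T(E_Q,E_{\bd_1Q})&\longrightarrow&T(E,E_{\bd B})\\
 \downarrow&&\downarrow\\
 T(Q,\bd_1Q)&\longrightarrow&T(B,\bd B).
\end{array}
\]
Filter by the cells of $(B,P')$, which we may take to have dimension at least $c+r$. This builds the total cofiber of the square from $i$-fold suspensions, $i\ge c+r$, of the cofiber of $\Sigma^\infty F_+\to S^0$. That cofiber is $q$-connected. Adding our two inequalities gives $c+q+r\ge d+1$, so the total cofiber is $(d+1)$-connected. Hence the map from the upper left corner to the homotopy pullback of the other three has $(d-1)$-connected fiber.

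The manifold $L$, with the lift $\sigma_0|L$, gives a map $S^{d-1}\to T(E_Q,E_{\bd_1Q})$. In each corner of the square, homotopy classes of null-homotopies of this map correspond to cobordism classes of normal null-bordisms of $L$. The fillings $(Q_0,\sigma_0)$ and $Q$, together with the cobordism between them over $B$, give a null-homotopy in the homotopy pullback. By the connectivity just found, it lifts to the upper left corner. We obtain a normal map $Q_1\to E_Q$ such that, relative to $L$,
\begin{enumerate}
\item $Q_1$ is cobordant to $(Q_0,\sigma_0)$ over $E$, and
\item its projection to $Q$ is cobordant to the identity.
\end{enumerate}

It remains to replace $Q_1$ by a section. The stable tangent bundle of $Q_1$ is pulled back from that of $Q$. So we can embed $Q_1$ neatly in $Q\times\R^n$, for large $n$, with trivialized normal bundle and extending $L\times0$. The fiberwise Pontryagin--Thom construction identifies cobordism classes, relative to $L$, of such normal maps to $E_Q$ with homotopy classes, relative to $L$, of sections of the associated bundle with fiber $\Omega^\infty\Sigma^\infty F_+$. A section of $E_Q$ itself corresponds to its own graph.

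By (2), the section given by $Q_1$ lifts to the bundle with fiber
\[
 F'=\operatorname{hofib}_1\bigl(\Omega^\infty\Sigma^\infty F_+\to\Omega^\infty\Sigma^\infty S^0\bigr)\simeq\Omega^\infty\Sigma^\infty F .
\]
The natural map $F\to F'$ is $(2q-1)$-connected by the Freudenthal theorem. The obstructions to compressing our section into $E_Q$, relative to $L$, therefore lie in the groups \eqref{eq:cd} and vanish. So $Q_1$ is cobordant to a section of $E_Q$, and (1) finishes the proof.
\end{proof}

\section{The $\Pi$-$\Pi$ Theorem}

The first hypothesis below holds with $r=1$ whenever $\Pi_G\bd X\to\Pi_GX$ is an equivalence of fundamental groupoids over the orbit category.

\begin{theorem}[$\Pi$-$\Pi$ Theorem]\label{thm:main}
Let $G$ be a compact Lie group, let $f\colon(M,\bd M)\to(X,\bd X)$ be an admissible degree one normal map, and let $r\ge1$. Suppose that, for every stratum $\alpha$,
\begin{enumerate}
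\item $\bd X_\alpha\to X_\alpha$ is $r$-connected and an isomorphism on fundamental groups;
\item $d_\alpha\ge6$, $c_\alpha\ge3$, and $q_\alpha\ge2$;
\item $d_\alpha\le2c_\alpha+r-1$; and
\item $d_\alpha\le2q_\alpha+r$.
\end{enumerate}
Then $f$ is normally cobordant to a $G$-homotopy equivalence of pairs. Only trivial representations need be added to the bundle data.
\end{theorem}

\begin{proof}
Order the conjugacy classes of strata so that $\beta$ precedes $\alpha$ whenever the group of $\beta$ properly contains a conjugate of the group of $\alpha$. We arrange, one stratum at a time, that $M_\alpha\to X_\alpha$ and $\bd M_\alpha\to\bd X_\alpha$ are homotopy equivalences. Our cobordisms will preserve the set of strata and admissibility, and hence all of the hypotheses. At the end, Lemma~\ref{lem:whitehead} and Definition~\ref{def:admissible}(2) show that $f$ and $\bd f$ are $G$-homotopy equivalences.

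So fix $\alpha=(H,X_\alpha)$, assume that the earlier strata have been dealt with, and put $W=W_\alpha$. If $c_\alpha$ or $q_\alpha$ is infinite, use any sufficiently large integer in its place.

\smallskip\noindent\emph{Verifying Condition~\ref{cond}.}
Consider the subspaces of $M$ and $X$ consisting of the points whose isotropy groups properly contain a conjugate of $H$. By Lemma~\ref{lem:whitehead}, $f$ restricts to a $G$-homotopy equivalence between them. Taking $H$-fixed points, we see that $f$ carries $M_\alpha-M_\alpha^\circ$ by a $W$-homotopy equivalence to the corresponding subspace of $X_\alpha$. The rest of $X_\alpha$ consists of finitely many free $W$-cells. The same holds on the boundary.

Let $N$ be a closed invariant regular neighborhood of $M_\alpha-M^\circ_\alpha$ in $M_\alpha$, formed from tubular neighborhoods of the orbit type submanifolds in order of decreasing isotropy. Let $C$ be the closure of its complement, and let $\eta=\upsilon^H-\xi^H$. Part (1) of Condition~\ref{cond} is a hypothesis, and we have just shown part (2). Part (3) holds by general position, with $c=c_\alpha$. Part (4) follows from Lemma~\ref{lem:singular} by excision.

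\smallskip\noindent\emph{Encoding the normal bundle.}
Let $\mathfrak m=\g/\g_\alpha$, where $\g_\alpha$ is the Lie algebra of $G_\alpha$. This is a representation of $G_\alpha$ that restricts to $(\g/\mathfrak h)_H$ on $H$. Let $Y\to X_\alpha$ be the bundle whose fiber over $x$ consists of the $H$-linear injections
\[
 \mathfrak m\oplus(\xi_x)_H\to(\upsilon_x)_H
\]
that agree with $\theta^H$ on $\xi_x^{(H)}$. The group $W$ acts on $Y$ by conjugation, and the cokernels of the injections form a $G_\alpha$-bundle $\nu$ over $Y$ with fiber $(V_\alpha)_H$.

The fiber of $Y$ is a product over the nontrivial irreducible representations $A$ that occur in $\tau_x$. The factor for $A$ is the space of linear injections $\mathbb D^a\to\mathbb D^{a+n_A}$, where $\mathbb D=\operatorname{End}_H(A)$ and $a$ is the multiplicity of $A$ in $\mathfrak m\oplus\xi_x$. It is a point if $a=0$, and is always $(\delta_A(n_A+1)-2)$-connected. So the fiber of $Y$ is $(q_\alpha-1)$-connected.

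Over $C$, the infinitesimal action embeds $\mathfrak m$ in $TM$. Together with $t$, this gives a $W$-map $C\to Y$, and $\nu$ pulls back to the normal bundle in $M$ of $GC=G\times_{G_\alpha}C$. Apply Proposition~\ref{prop:lift} with $E=Y_h$ and pass to principal $W$-bundles. We get a free $W$-cobordism $\Omega$ over $Y$, relative to $\tilde L$, from $C$ to $\tilde Q$ with $Q$ exact. It carries an equivariant isomorphism $T\Omega\oplus\xi^H\cong\upsilon^H\oplus\R$, stable with respect to trivial representations.

\smallskip\noindent\emph{Thickening the cobordism.}
Let $U=G\times_{G_\alpha}D(\nu|C)$ be a tubular neighborhood of $GC$ in $M$. Choose a $G$-homotopy from the identity of $(M,\bd M)$, fixed on $GC$, to a map that restricts on $U$ to the projection. Pulling back $f$ and $t$ along this homotopy, we may assume that on $U$ they are pulled back from $GC$. This preserves Definition~\ref{def:admissible}(3). Now form
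\[
 (M\times I)\cup_{U\times1}\bigl(G\times_{G_\alpha}D(\nu|\Omega)\bigr).
\]
Along $\Omega$, the tangent bundle of the new piece is $T\Omega\oplus\mathfrak m\oplus\nu$. The isomorphism above and the tautological isomorphism $\mathfrak m\oplus\nu\oplus\xi_H\cong\upsilon_H$ supply bundle data there. We extend the data and the map to $X$ equivariantly over the disc bundle by projection. This is a normal cobordism from $f$ to a map $f'\colon M'\to X$.

The new bundle data agree with $\theta^H$, and hence with $\theta^J$ for $J\le H$. The strata that meet the new piece are, up to conjugacy, the pairs consisting of an isotropy group $J$ of $V_\alpha$ and the component of $X^J$ that contains $X_\alpha$. These are exactly the strata that meet $U$, and all of them meet $M'$. So $f'$ is admissible and has the same strata as $f$.

Each earlier manifold $M_\beta$ is unchanged, and its map has changed only by a homotopy. Finally, $M'_\alpha=M(Q)$. Since $Q$ is exact, $M'_\alpha\to X_\alpha$ and $\bd M'_\alpha\to\bd X_\alpha$ are equivalences on Borel constructions, and so are homotopy equivalences. This completes the inductive step.
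\end{proof}

\section{Sharpness}

We now show that neither (3) nor (4) of Theorem~\ref{thm:main} can be weakened by one, for any $r$. The targets in our examples are $G$-Poincar\'e duality pairs in the sense of \cite{CW}, and we allow normal cobordisms to stabilize by arbitrary representations.

In the first example, two components of the fixed set cannot be made disjoint. The obstruction is an intersection invariant of the kind studied by Hatcher and Quinn \cite{HQ}, which we detect directly by a Whitehead product.

\begin{theorem}\label{thm:gap}
Let $r\ge1$ and $c\ge3$, with $c+r\ge6$ and $2c\ge r+2$. Let $G=\Z/p$ for a prime $p$, where either $p=2$ or $c$ is even. There is a normal map $M\to X$ that satisfies all of the hypotheses of Theorem~\ref{thm:main}, except that the free stratum has $c_\alpha=c$ and $d_\alpha=2c+r$, such that $(X,\bd X)$ is not $G$-homotopy equivalent to any compact $G$-manifold with boundary.
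\end{theorem}

\begin{proof}
Let $k=c+r$, and let $V$ be a $c$-dimensional representation on whose unit sphere $G$ acts freely. We begin with $S^V\times D^k$. Its fixed set consists of the discs $F_0=0\times D^k$ and $F_\infty=\infty\times D^k$.

\smallskip\noindent\emph{The manifold.}
Choose a linear embedding $\lambda$ of $D(V)$ in the interior of $D^k$. Let $\Delta\subset S^V\times D^k$ be its graph and let $S=\bd\Delta$. The translates $gS$ are disjoint, and miss $\Delta$ for $g\ne1$. Do equivariant surgery on $G\times S$, with the framing determined by $\Delta$. Then take the equivariant connected sum with $G\times J$, where $J=S^{r+1}\times S^{2c-1}$, away from everything described here. Call the result $M$. The surgeries are trivial ones and $J$ is stably parallelizable, so $TM\oplus\R^l\cong V\oplus\R^{k+l}$ equivariantly for some $l$. Both $M$ and $\bd M=S^V\times S^{k-1}$ are simply connected.

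We name four homotopy classes. Let $b\in\pi_kM$ be the belt sphere of the surgery on $S$, and let $e\in\pi_cM$ be the union of $\Delta$ with the core of that surgery. Then $e\cdot b=\pm1$ and $e\cdot gb=0$ for $g\ne1$. Let $a\in\pi_c(\bd M)$ be the class of $S^V$, and let $z\in\pi_{r+1}M$ be the first factor of one copy of $J$.

If $\gamma\subset S^V$ is a ray from $0$ to $\infty$, then $\gamma\times D^k$ meets each $gS$ transversely in one point. After the surgery it is punctured once for each $g$, and so
\[
 [F_\infty]-[F_0]=\sum_g\pm gb\quad\text{in }\pi_k(M,\bd M).
\]

\smallskip\noindent\emph{The Poincar\'e pair.}
Let
\[
 X=M\cup_{e}(G\times D^{c+1})\cup_{b-[z,a]}(G\times D^{k+1}),\qquad \bd X=\bd M,
\]
where $[z,a]$ is the Whitehead product, and let $f$ be the inclusion. With $\xi=\R^l$ and $\upsilon=V\oplus\R^{k+l}$ this is an admissible normal map, and every $q_\alpha$ is infinite. Since $ga=\pm a$, we have
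\begin{equation}\label{eq:relation}
 [F_\infty]-[F_0]=\sum_g\pm[gz,a]\quad\text{in }\pi_k(X,\bd X).
\end{equation}

Whitehead products are null-homologous. So the absolute and relative homology groups of $X$ are those of $M$ modulo the span of the classes $ge$ and $gb$. The intersection pairing is unimodular on this span. Hence $(X,\bd X)$ is a simply connected Poincar\'e pair, and $f$ has degree one. For $i<k$, the groups $H_i(M,\bd M)$ are generated by the classes $ge$ and the homology of the copies of $J$. Since $J$ is $r$-connected, so is $(X,\bd X)$. The fixed sets are two copies of $(D^k,S^{k-1})$. This verifies the hypotheses.

To see that $(X,\bd X)$ is a $G$-Poincar\'e pair in the sense of \cite{CW}, factor cap product with $f_*[M,\bd M]$, in any grading, as $f^*$ followed by duality for $M$ followed by $f_*$. Only free cells were attached. So the mapping cone of this composite is equivalent to a finite complex of free modules whose bases consist of free orbits. Such a complex is contractible if its value at a free orbit is acyclic, and that is the nonequivariant duality just shown.

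\smallskip\noindent\emph{The obstruction.}
Collapsing $M$ onto the chosen copy of $J$ and projecting gives a nonequivariant map to $S^{r+1}$. It kills all of the attaching maps, so extends to $\phi\colon X\to S^{r+1}$. This map is constant on $\bd X\cup X^G$. It takes $z$ to the generator $\iota_{r+1}$, and takes $gz$ to zero for $g\ne1$.

Suppose that $h\colon(M',\bd M')\to(X,\bd X)$ is a $G$-homotopy equivalence from a compact $G$-manifold, and use it to identify homotopy groups. The fixed set of $M'$ is the disjoint union of contractible $k$-manifolds $F_0'$ and $F_\infty'$, of codimension $c$. Let $F_\infty'\times D^c$ be a tubular neighborhood that misses $F_0'$. Deform $\phi h$, relative to $\bd M'\cup(M')^G$, until it is constant on this tube. Combining it with the collapse of the tube onto $S^c$ gives a map
\[
 \psi\colon(M',\bd M')\to(S^c\vee S^{r+1},S^c).
\]

Both $F_0'$ and $F_\infty'$ map into $S^c$, so $\psi_*$ kills the left side of \eqref{eq:relation}. The intersection number of $a$ with $\bd F'_\infty$ in $\bd M'$ is $\pm1$, as it is in $\bd X$, so $\psi_*a=\pm\iota_c$. Since $r+1<c+r$, we have
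\[
 \pi_{r+1}(S^c\vee S^{r+1})=\pi_{r+1}S^c\oplus\Z,
\]
and the second coordinate of $\psi_*(gz)$ is $\phi_*(gz)$. Thus $\psi_*$ takes the right side of \eqref{eq:relation} to $\pm[\iota_{r+1},\iota_c]$. This is nonzero in $\pi_k(S^c\vee S^{r+1},S^c)$, because the Whitehead product is nonzero in $\pi_k(S^c\vee S^{r+1})$ and is killed by the retraction onto $S^c$. We have a contradiction.
\end{proof}

Inducing up along $G\le\Gamma$ shows that (3) is sharp for every nontrivial compact Lie group $\Gamma$, where we take $p=2$ if $\Gamma$ is infinite. Induction preserves $d_\alpha$, $c_\alpha$, and $r$, and it leaves $q_\alpha\ge c$. A $\Gamma$-manifold equivalent to $\Gamma\times_GX$ would fiber over $\Gamma/G$, with fiber a $G$-manifold equivalent to $X$.

For the second example, let $n\ge0$ and $q=2n+1$, and let $Y=\operatorname{colim}_lU(n+l)/U(n)$. Write $\iota\colon S^q=U(n+1)/U(n)\to Y$ for the bottom cell, and $u_1,u_2\colon S^q\times S^q\to S^q$ for the projections.

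\begin{lemma}\label{lem:hopf}
No based map $v\colon S^q\times S^q\to Y$ is stably homotopic to $\iota u_1+\iota u_2$.
\end{lemma}

\begin{proof}
Use coefficients in $\Z/2$, and let $x$ generate $H^q(Y)$. Given such a $v$, let $h\colon S^{2q+1}\to\Sigma Y$ be its Hopf construction and let $C_h$ be the mapping cone. The Hopf construction of each projection is null, so $h$ is stably null. Thus $C_h$ splits stably as $\Sigma Y\vee S^{2q+2}$. The class $y\in H^{q+1}(C_h)$ that extends the suspension of $x$ therefore has $y^2=Sq^{q+1}y=0$, because $Sq^{q+1}x=0$.

On the other hand, $v^*x$ is nonzero on both axes. Hopf's calculation \cite[Ch.~I, \S5]{SE} now applies. Lift $y$ to classes relative to each of the two cones of $\Sigma Y$. The lifts pull back to the generators of the two factors of the top cell $D^{q+1}\times D^{q+1}$. So $y^2$ is the class of the top cell, which is nonzero by the stable splitting.
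\end{proof}

\begin{theorem}\label{thm:bundle}
Let $r\ge1$, let $q\ge3$ be odd, and let $G=\Z/p$ for a prime $p\ge5$. There is a normal map to a $G$-manifold that satisfies all of the hypotheses of Theorem~\ref{thm:main}, except that the fixed stratum has $q_\alpha=q$ and $d_\alpha=2q+r+1$, and that is not normally cobordant to a $G$-homotopy equivalence.
\end{theorem}

\begin{proof}
If $r\ge2$, let $F=S^q\times S^q\times D^{r+1}$. If $r=1$, let $F$ be $S^q\times S^q\times S^2$ with an open disc removed. Then $F$ is a parallelizable manifold of dimension $d=2q+r+1$ that retracts onto $S^q\times S^q$. The inclusion $\bd F\to F$ is $r$-connected and an isomorphism on $\pi_1$.

Write $q=2n+1$. Let $A$ and $A'$ be the complex characters of weights $1$ and $2$, which are distinct as real representations. Let $m$ be a large multiple of $p-1$, and put
\[
 X=F\times D(A^n\oplus A'^m),\qquad \xi=A,\qquad \upsilon=\R^d\oplus A^{n+1}\oplus A'^m .
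\]

For a map $u\colon F\to S^q\subset\C^{n+1}$, let $M_u$ be the disc bundle of $(u^\perp\otimes A)\oplus A'^m$ over $F$. There is an evident isomorphism $TM_u\oplus\xi\cong\upsilon$, in which $\xi$ goes to the line spanned by $u$. Since $2^m\equiv1\pmod p$, the homotopy classification of lens spaces gives a $G$-homotopy equivalence $S(A'^m)\simeq S(A^m)$. Since $u^\perp\oplus\C^m$ is trivial, we get fiberwise $G$-homotopy equivalences
\[
 S\bigl((u^\perp\otimes A)\oplus A'^m\bigr)\simeq S\bigl((u^\perp\otimes A)\oplus A^m\bigr)\cong F\times S(A^{n+m})\simeq F\times S(A^n\oplus A'^m).
\]
Their composite preserves orientations. Coning it off gives a degree one normal map $M_u\to X$ that is the identity on $F$.

Extend $u_1$ and $u_2$ over $F$ by the retraction, let $u_0$ be constant, and let
\[
 f\colon M=M_{u_1}\sqcup M_{u_2}\sqcup-M_{u_0}\to X,
\]
where the minus sign reflects one trivial summand of the bundle data. This is an admissible normal map of degree one. The free stratum satisfies the hypotheses when $m$ is large, and the fixed stratum has $d_\alpha=d$ and $q_\alpha=q$.

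Consider any normal map $f'\colon M'\to X$ with these bundles, possibly stabilized. The fixed set $(M')^G$ is framed. The bundle data, restricted to the $A$-isotypic part of $\xi$, give a map $v'\colon(M')^G\to Y$. So we obtain a normal cobordism invariant
\[
 [(f')^G,v']\in\Omega_d^{\mathrm{fr}}(F\times Y,\bd F\times Y)\cong\{F_+,Y_+\},
\]
where the isomorphism is Atiyah duality. For $f$, this invariant is the stable map $(\iota u_1)_++(\iota u_2)_+-(\iota u_0)_+$.

Suppose that $f$ is normally cobordant to a $G$-homotopy equivalence $f'$. Then $v'\simeq v\circ(f')^G$ for some $v\colon F\to Y$, which we may take to be based. In $\Omega^{\mathrm{fr}}_d(F,\bd F)$ we have $[(f')^G]=[f^G]=[1_F]$. So the invariant of $f'$ is the class of the graph of $v$, which is the stable map $v_+$. Restricting to $S^q\times S^q$ contradicts Lemma~\ref{lem:hopf}.
\end{proof}

Finally, we explain why admissibility has to be assumed.

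\begin{example}\label{ex:admissible}
Each of the following maps satisfies the hypotheses of the $\Pi$-$\Pi$ theorem as stated in \cite{CW}, but is not normally cobordant to a $G$-homotopy equivalence.

(a) Let $G=\Z/p$ act trivially on $X=S^3\times D^3$. Let $X'$ be $S^3\times D^3$ with the Lie framing on $S^3$, mapped to $X$ by collapsing $S^3$ to a point. Then $X\sqcup(G\times X')\to X$ is a degree one normal map that violates Definition~\ref{def:admissible}(1). In any normal cobordism the fixed set is a union of components, because $\tau$ is trivial, and $G$ acts freely on the other components. The source of a $G$-homotopy equivalence is connected, so has trivial action. A cobordism to one would therefore give a framed null-bordism of $X'\to X$. The transverse preimage of $S^3\times0$ would then be a null-bordism of the Lie-framed $S^3$, which is impossible.

(b) Carry out the construction in Theorem~\ref{thm:bundle} with $n=0$, $q=1$, and $r=3$. The tangent representation $\R^6\oplus A'^m$ is ideal and satisfies the gap hypothesis. The representation $A$ does not occur in it, and Definition~\ref{def:admissible}(3) fails. The same proof shows that the map is not normally cobordant to a $G$-homotopy equivalence.
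\end{example}

\end{document}
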